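# Sphere Packings II without Interval Arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract:** The second step in Hales's program for the Kepler conjecture bounds the score of a standard cluster. A small quasi-regular tetrahedron scores at most one point, and every other cluster scores at most zero. The known proofs depend on computer verifications of inequalities in six variables. This paper gives a proof that can be checked by hand and that applies to the whole family of scoring systems in the original statement. It uses the convexity of density as a function of squared edge lengths, together with linear equations for the circumcenter.

## Section 1. Introduction

This paper gives a new proof of the main theorem of [4]. The terminology is that of [3] and [4], and we begin by recalling it.

Fix a saturated packing of unit balls in $\mathbb R^3$. The centers are called *vertices*. A *quasi-regular* triangle or tetrahedron is one spanned by vertices at mutual distances at most $2.51$. A Delaunay simplex is *small* if each of its faces has circumradius at most $\sqrt2$.

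Fix a vertex $v_0=0$. The quasi-regular triangles at $v_0$ project to arcs on the unit sphere, and these arcs cut the sphere into *standard regions*. The simplices at $v_0$ over one region form a *standard cluster* $R$. Write $C(X)$ for the cone at the origin over a set $X$. From [3, Sections 2 and 3] we take only the facts that make clusters well defined:

- Each quasi-regular tetrahedron at $v_0$ lies over a standard region and is a cluster by itself.
- The cone over any other standard region is filled by the cones over the Delaunay simplices of its cluster.

A simplex $S=(v_0,v_1,v_2,v_3)$ has edge lengths $y_i=|v_i|$ for $i=1,2,3$, and $y_4=|v_2-v_3|$, $y_5=|v_1-v_3|$, $y_6=|v_1-v_2|$. Put $x_i=y_i^2$. The solid angle at $v_0$ is $\operatorname{sol}(S)$. Let
$$\delta=\delta_{oct}=\frac{12\arccos(1/\sqrt3)-3\pi}{\sqrt8}=0.7209029\ldots$$
be the density of the regular octahedron of edge $2$. If $B$ is the union of the unit balls at the vertices of $S$, the *compression* of $S$ is
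$$\Gamma(S)=\operatorname{vol}(S\cap B)-\delta\operatorname{vol}(S).$$
Its value on the regular simplex of edge $2$ is one *point*, $pt\approx0.05537$.

The proof in [4] relies on interval arithmetic for the compression of a small simplex, and again for its Voronoi score on eleven six-dimensional cells. It adds a separate expansion near two extremal simplices, and it imports two further estimates on quasi-regular tetrahedra from [3]. The later accounts [1, Lemma 3.13] and [5] also depend on interval calculations. The formal proof of the Kepler conjecture [6] uses a different decomposition and is again computational. We know of no earlier proof of the theorem that avoids the computer.

Two observations replace these calculations. First, the ratio of solid angle to volume is convex in the squared edge lengths. This reduces the bounds on compression to four explicit simplices. Second, the Voronoi score is a sum over three faces, weighted by the barycentric coordinates of the circumcenter, and these weights obey simple linear inequalities. The remaining numerical input is about two dozen values of an elementary function, all listed below. No lemma or calculation of [4] is assumed.

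Several ingredients are not new. The simplices of Section 2 and the monotonicity of their density are due to Rogers [8]. Truncating a Voronoi cell at radius $\sqrt2$ and cutting it into cones and Rogers simplices is Hales's method [4], which we shorten. Lemmas 2.2 and 2.4 reprove forms of [1, Lemma 2.1], [3, Lemma 3.4] and [4, Lemma 2.2]. The convexity we use is an instance of a general principle for homogeneous functions; see Lasserre [7]. Fernique and Pchelina [2] conjecture a convexity property of the density of tetrahedra in their work on packings with two radii.

## Section 2. Some simplices

Let points $v_k$ carry weights $t_k$ of sum $1$. Put $p=\sum t_kv_k$ and $Q(t)=\sum_{j<k}t_jt_k|v_j-v_k|^2$. For every point $w$,
$$\sum_k t_k|w-v_k|^2=|w-p|^2+Q(t).\tag{2.1}$$

**Lemma 2.1.** *Let $S$ be a triangle or tetrahedron with edges at least $2$. Let $r$ be its circumradius, and let $\lambda$ be the barycentric coordinates of its circumcenter $o$.*

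*(a) We have $Q(t)\le r^2=Q(\lambda)$ for all $t$. For each $j$, we have $\sum_k\lambda_k|v_j-v_k|^2=2r^2$, that is,*
$$\lambda_j=1-\frac{r^2}2+\sum_{k\ne j}\lambda_k\Big(\frac{|v_j-v_k|^2}4-1\Big).\tag{2.2}$$

*(b) If $o\in S$, then $1-r^2/2\le\lambda_j\le1/2$, and lengthening edges cannot decrease $r$.*

*(c) If $w$ is at distance at least $2$ from the vertices of $S$, and $p\in S$ has coordinates $t$, then $|w-p|^2\ge4-Q(t)\ge4-r^2$.*

**Proof:** For (a), take $w=o$ in (2.1), and then take $w=v_j$ and $t=\lambda$. In (b), the lower bound comes from (2.2). The upper bound is the triangle inequality applied to $\sum\lambda_k(v_k-o)=0$. Monotonicity holds because lengthening edges does not decrease $Q(\lambda)$ for fixed $\lambda\ge0$. Part (c) follows from (2.1) and (a). ∎

A triangle with edges in $[2,\sqrt8]$ is nonobtuse, so (b) applies to it. Its circumradius $b$ satisfies $b^2\ge4/3$. If one edge is at least $y$, then $b^2\ge16/(16-y^2)$, the value for edges $2,2,y$.

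A quasi-regular triangle has $b^2\le2.51^2/3<2.1001$. If it has $b>\sqrt2$, then all its edges exceed $2.3$, because the triangle with edges $2.3,\,2.51,\,2.51$ has $b^2<1.994$.

**Lemma 2.2.** *Let $S$ be a simplex with edges in $[2,\sqrt8]$ and circumradius $c$. Suppose $\lambda_3<0$. Then the face $(v_0,v_1,v_2)$ has circumradius $b>\sqrt2$. If $S$ is quasi-regular, then also $\lambda_0,\lambda_1,\lambda_2>0$, $|\lambda_3|<0.053$, and $c^2<2.11$.*

In particular, a small simplex contains its circumcenter.

**Proof:** Let $o'$ be the circumcenter of the face, and let $H$ be the height of $v_3$ above the face. The point $o$ lies at signed height $\lambda_3H$ above $o'$. Hence
$$c^2=b^2+\lambda_3^2H^2,\qquad |v_3-o'|^2=b^2+2\lambda_3H^2.$$
By Lemma 2.1(c), $|\lambda_3|H^2\le b^2-2$. This proves the first claim.

Suppose $S$ is quasi-regular, and let $m=v_1/2$. The faces are acute, so for $k=2,3$ we have $2(o-m)\cdot(v_k-m)=|v_k-m|^2-|m|^2>0$. Also
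$$0\le|o-m|^2=\sum_{k=2,3}\lambda_k\,(o-m)\cdot(v_k-m).$$
Thus $\lambda_2>0$, and by symmetry $\lambda_0,\lambda_1>0$. Now (2.2) gives
$$2|\lambda_3|\le c^2-2\le0.1001\,(1+|\lambda_3|),$$
and the two bounds follow. ∎

We turn to density. Integration over the face opposite $v_0$ shows that
$$\frac{\operatorname{sol}(S)}{3\operatorname{vol}(S)}=\text{the mean of }|p|^{-3}\text{ over the face }(v_1,v_2,v_3).\tag{2.3}$$
To evaluate this ratio we use the classical formula $\tan(\operatorname{sol}(S)/2)=6\operatorname{vol}(S)/N$, where
$$N=y_1y_2y_3+y_1\,v_2\cdot v_3+y_2\,v_1\cdot v_3+y_3\,v_1\cdot v_2 .$$
When $N>0$, it gives
$$\frac{\operatorname{sol}(S)}{3\operatorname{vol}(S)}=\frac4N\,A\Big(\frac{36\operatorname{vol}(S)^2}{N^2}\Big),\qquad A(z)=\frac{\arctan\sqrt z}{\sqrt z}\le1.\tag{2.4}$$

Let $D(x)$ be the sum of the ratios (2.3) over the four vertices of the simplex with squared edges $x=(x_1,\dots,x_6)$. The part of each ball that lies in $S$ lies in the cone of $S$ at its center, so
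$$\Gamma(S)\le\operatorname{vol}(S)\,(D(x)-\delta).\tag{2.5}$$
Equality holds for the regular simplex.

**Lemma 2.3.** *The function $D$ extends to a convex function on the cube $[4,8]^6$. On the polytope*
$$\Pi=\{x\in[4,8]^6:\ 26.3001\le\textstyle\sum x_i\le32\}$$
*it is at most $\delta$.*

**Proof:** Write $p=\sum t_iv_i$ in (2.3). For fixed $t$, the quantity $|p|^2=\sum t_it_j\,v_i\cdot v_j$ is linear in $x$. It is positive on the cube, where every $v_i\cdot v_j$ is nonnegative. Since $u\mapsto u^{-3/2}$ is convex, so is $D$.

Up to symmetry, $\Pi$ has four extreme points. In each of them, the coordinates not mentioned are equal to $4$.

| extreme point | $D$ |
|---|---|
| one coordinate $2.51^2$ | $<0.72064$ |
| one coordinate $8$ | $=\delta$ |
| two adjacent edges with coordinate $8$ | $<0.69$ |
| two opposite edges with coordinate $8$ | $<0.59$ |

The second simplex is a quarter of the regular octahedron. The other values come from (2.4) and are worked out in the appendix. ∎

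For $a\le b\le c$, the *Rogers simplex* has vertices $0$, $(a,0,0)$, $(a,u,0)$, $(a,u,w)$, where $u^2=b^2-a^2$ and $w^2=c^2-b^2$. By (2.3), its density exceeds $\delta$ by
$$\varepsilon(a,b,c)=-\delta+2\iint_{0\le t\le s\le1}\big(a^2(1-s^2)+b^2(s^2-t^2)+c^2t^2\big)^{-3/2}\,ds\,dt .$$
We use this formula to define $\varepsilon$ for all positive $a,b,c$. It is a decreasing convex function of $(a^2,b^2,c^2)$. The means of $1-s^2$ and $s^2-t^2$ are $1/2$ and $1/3$. Differentiating under the integral therefore gives
$$\frac{\partial\varepsilon}{\partial(a^2)}\le-0.132,\qquad\frac{\partial\varepsilon}{\partial(b^2)}\le-0.088\qquad\text{for }a,b,c\le\sqrt2.\tag{2.6}$$
For $a\le b\le c$, formula (2.4) reads
$$\varepsilon(a,b,c)=\frac{4}{a(a+b)(b+c)}\,A\Big(\frac{(b-a)(c-b)}{(a+b)(b+c)}\Big)-\delta.\tag{2.7}$$
The regular octahedron is tiled by Rogers simplices with parameters $(1,2/\sqrt3,\sqrt2)$. Hence
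$$\varepsilon(a,b,c)\le0\qquad\text{for }a\ge1,\ b\ge2/\sqrt3,\ c\ge\sqrt2.\tag{2.8}$$

Finally, let $V$ be the closed Voronoi cell at the origin. A *wall* is the cone $C(T)$ over a triangle $T=(0,v_1,v_2)$ of vertices, where $T$ is quasi-regular or has circumradius at most $\sqrt2$.

**Lemma 2.4.** *Let $p\in V$ lie on the wall $C(T)$. Suppose that $|p-v|=|p|<\sqrt2$ for a vertex $v$ that is not a vertex of $T$. Then $p\in T$ and $|p|^2>1.89$. The edges of $T$ exceed $2.3$, and $v$ and $T$ span a quasi-regular tetrahedron.*

**Proof:** The point $p$ lies in the quadrilateral formed by $0$, $v_1/2$, $v_2/2$ and the circumcenter of $T$. Since $T$ is nonobtuse, $p\in T$. Let $t$ be the coordinates of $p$.

By Lemma 2.1(c), $Q(t)>2$. So $T$ has circumradius greater than $\sqrt2$, it is quasi-regular, and its edges exceed $2.3$. Also $|p|^2\ge4-2.1001$.

Each $t_k$ exceeds $1/6$, for otherwise $Q(t)\le\frac5{16}\,2.51^2<2$. By (2.1),
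$$\sum_kt_k\big(|v-v_k|^2-4\big)<0.1001 .$$
The terms are nonnegative, so $|v-v_k|^2<4.61$ for each $k$. ∎

## Section 3. The score attached to a cluster

Suppose that $S$ contains its circumcenter. Let $\hat S$ be the part of $S$ that is closer to $v_0$ than to the other three vertices, and set
$$\operatorname{vor}(S)=4\big(\operatorname{sol}(S)/3-\delta\operatorname{vol}(\hat S)\big).$$
For other simplices, $\operatorname{vor}$ is defined by analytic continuation in the edge lengths.

**3.1.** The scoring systems of [4] are those that obey the following rules.

1. A quasi-regular tetrahedron $S$ scores $\Gamma(S)$ if its circumradius is at most $1.41$, and $\operatorname{vor}(S)$ otherwise.

2. Any other small simplex scores either $\Gamma(S)$ or $\operatorname{vor}(S)$. Suppose $y_1,y_2,y_3\le2.51<y_4$. Then $\operatorname{vor}(S)$ is allowed only if one of the following holds, possibly after exchanging $v_2$ and $v_3$:

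   (A) $y_1>2.06$;  (B) $y_2>2.08$;  (C) $y_5>2.2$;  (D) $y_4>2.58$ and $y_5>2.12$.

3. Let $R$ be a cluster other than a quasi-regular tetrahedron. Let $V_R$ be the set of points of $C(R)$ that are at least as close to $0$ as to every other vertex of $R$. The score of $R$ is the sum of the scores of its small simplices, plus
$$4\big(\operatorname{sol}(S)/3-\delta\operatorname{vol}(V_R\cap C(S))\big)$$
for each of its remaining simplices $S$.

Simplices of volume zero contribute nothing, and we ignore them. In [4], Rule 2 has a further restriction when a long edge meets the origin, which we shall not need. A footnote there also permits constants to be transferred between vertices, provided small simplices keep nonpositive scores. Such transfers do not affect the argument.

Let $T=(0,v',v'')$ be a triangle with edges in $[2,\sqrt8]$. Call $y'=|v'|$ and $y''=|v''|$ its *legs*, with squares $x'$ and $x''$, and call the third edge its *base*. Let $b$ be its circumradius and $(\mu_0,\mu',\mu'')$ the coordinates of its circumcenter. By Lemma 2.1,
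$$\mu',\mu''\ge\max(0,\,1-b^2/2),\qquad M:=\mu'+\mu''\in[\tfrac12,1],\qquad x'\mu'+x''\mu''=2b^2.\tag{3.1}$$
Define
$$E(T,c)=\tfrac12\big(\mu''\,\varepsilon(y'/2,b,c)+\mu'\,\varepsilon(y''/2,b,c)\big).$$
By (2.8), $E(T,c)\le0$ when $c\ge\sqrt2$.

**Lemma 3.2.** *Let $S$ be small or quasi-regular, with circumradius $c$. For $j=1,2,3$, let $T_j$ be the face opposite $v_j$, and put $E_j=E(T_j,c)$. Then*
$$\operatorname{vor}(S)=4\operatorname{vol}(S)\,F,\qquad F=\lambda_1E_1+\lambda_2E_2+\lambda_3E_3.$$

**Proof:** If $o\in S$, then $\hat S$ is a union of six Rogers simplices. Each is spanned by $0$, a midpoint $v'/2$, the circumcenter of a face $T_j=(0,v',v'')$, and $o$. A determinant shows that its volume is $\frac12\mu''\lambda_j\operatorname{vol}(S)$. This proves the formula when $o\in S$. The right side is analytic in the edge lengths, so the formula holds in general. ∎

The next three lemmas bound $E$. Throughout, we write
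$$\tau=2-c^2 .$$
The values of $\varepsilon$ in the tables come from (2.7), rounded in the safe direction.

**Lemma 3.3.** *Suppose $b\le\sqrt2$ and $0\le\tau\le0.3$.*

*(a) $E\le0.0368\,\tau$.*

*(b) If the base is at least $2.2$ and $\tau\le0.25$, then $E\le0.0005\,\tau$.*

*(c) If the base is at least $2.12$ and $\tau\le0.2253$, then $E\le0.0135\,\tau$.*

*(d) If a leg is at least $2.06$, then $E\le0.033\,\tau-0.0065$.*

*(e) If a leg is at least $2.08$ and $\tau\le0.2801$, then $E\le0.0009\,\tau-0.03\,(0.2801-\tau)$.*

**Proof:** For fixed $T$, the function $E$ is convex in $\tau$. It is therefore enough to check the two ends of each interval. In (a), (b) and (c), the end $\tau=0$ is (2.8).

Suppose $y'\ge2a\ge2$ and $b^2=b_0^2+\beta$ with $\beta\ge0$. Put $\nu=1-b_0^2/2$. Choose numbers $\varepsilon'\le\varepsilon''$ with $\varepsilon(a,b_0,c)\le\varepsilon'$ and $\varepsilon(1,b_0,c)\le\varepsilon''$. By (2.6) and $M\ge1/2$,
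$$2E\le M\varepsilon''-\mu''(\varepsilon''-\varepsilon')-0.044\,\beta .$$
By (3.1), $\mu''\ge\nu-\beta/2$ and
$$\tfrac12\le M\le b^2/2-(a^2-1)\mu'\le1-a^2\nu+a^2\beta/2 .$$
Assume that $a^2\max(\varepsilon'',0)+\varepsilon''-\varepsilon'\le0.088$. Then the terms in $\beta$ have nonpositive sum, and
$$2E\le\max\{(1-a^2\nu)\varepsilon'',\ \varepsilon''/2\}-\nu(\varepsilon''-\varepsilon').$$
We apply this with $b_0^2=16/(16-y^2)$ and the following data. The assumption holds in every row.

| | $a$ | $y$ | $\tau$ | $\varepsilon''$ | $\varepsilon'$ | bound on $E$ |
|---|---|---|---|---|---|---|
| (a) | 1 | 2 | 0.3 | 0.03310 | 0.03310 | 0.01104 |
| (b) | 1 | 2.2 | 0.25 | 0.00033 | 0.00033 | 0.00012 |
| (c) | 1 | 2.12 | 0.2253 | 0.00874 | 0.00874 | 0.00304 |
| (d) | 1.03 | 2.06 | 0.3 | 0.02536 | −0.00607 | 0.0034 |
| (d) | 1.03 | 2.06 | 0 | −0.00729 | −0.03721 | −0.0065 |
| (e) | 1.04 | 2.08 | 0.2801 | 0.02037 | −0.02078 | 0.00025 |
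| (e) | 1.04 | 2.08 | 0 | −0.00979 | −0.04910 | −0.0086 |

The last column gives the required bounds. ∎

**Lemma 3.4.** *Suppose $b\le c$. Suppose also that either $y'\ge2.51$ and $c^2\ge1.7$, or $y'\ge2.3$ and $c^2\ge2$. Then $E\le-0.0185$.*

**Proof:** In the table, $a$, $b_0$, $c_0$ are lower bounds for $y'/2$, $b$, $c$. The numbers $d'$, $d''$, $d$ are lower bounds for $-\varepsilon(a,b_0,c_0)$, $-\varepsilon(1,b_0,c_0)$, $-\varepsilon(1,b_1,\max(b_1,c_0))$.

| $a$ | $b_0^2$ | $c_0^2$ | $b_1^2$ | $d'$ | $d''$ | $d$ |
|---|---|---|---|---|---|---|
| 1.255 | 1.6494 | 1.7 | 1.8 | 0.235 | 0.044 | 0.084 |
| 1.15 | 1.4939 | 2 | 1.7 | 0.164 | 0.038 | 0.082 |

If $b\ge b_1$, then $-2E\ge d/2>0.037$. If $b\le b_1$, then (3.1) gives
$$-2E\ge d''/2+(1-b_1^2/2)(d'-d'')>0.037 .\qquad∎$$

**Lemma 3.5.** *Suppose that the legs are at most $2.51$, the base is at least $2.51$, and $b\le c\le\sqrt2$. Then $E\le-n$ in each of the following cases.*

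| case | extra hypothesis | $\tau\le$ | $n$ |
|---|---|---|---|
| (A) | none | 0.3 | 0.0182 |
| (B) | a leg is at least 2.08 | 0.2801 | 0.0268 |
| (C) | none | 0.25 | 0.0203 |
| (D) | the base is at least 2.58 | 0.2253 | 0.0277 |

**Proof:** Let $x$ be the square of the base, and take $x'\ge x''$. By Lemma 2.1(a),
$$x'\mu_0+x\mu''=x''\mu_0+x\mu'=x'\mu'+x''\mu''.$$
The second equality gives $\mu_0\le\mu''$. The first then gives
$$\mu'-\mu''=(x'-x'')\mu_0/x\le0.37\,\mu''.$$

Let $x_0$, $b_0$, $c_0$ be lower bounds for $x'$, $b$, $c$, as tabulated below. Put $g'=-\varepsilon(y'/2,b_0,c_0)$ and $g''=-\varepsilon(y''/2,b_0,c_0)$, so that $g'\ge g''>0$. The last equation of (3.1) yields
$$-E\ \ge\ b^2\,\frac{\mu''g'+\mu'g''}{\mu''x''+\mu'x'}\ \ge\ b_0^2\,\frac{g'+1.37\,g''}{x''+1.37\,x'}.$$
The second step uses $g''/x'\le g'/x''$ and $\mu'\le1.37\mu''$.

Let $d'$ and $d''$ be lower bounds for $-\varepsilon(\sqrt{x_0}/2,b_0,c_0)$ and $-\varepsilon(1,b_0,c_0)$. By (2.6), $g'\ge d'+0.033(x'-x_0)$ and $g''\ge d''+0.033(x''-4)$. Since $0.033/1.37>0.024$,
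$$-E\ge b_0^2\,\min\Big\{0.024,\ \frac{d'+1.37\,d''}{4+1.37\,x_0}\Big\}.$$
The following data give the stated values of $n$. In each row, $b_0$ is at most the circumradius of the triangle with the shortest permitted edges.

| | $x_0$ | $b_0^2$ | $c_0^2$ | $d'$ | $d''$ |
|---|---|---|---|---|---|
| (A) | 4 | 1.6494 | 1.7 | 0.04430 | 0.04430 |
| (B) | 4.3264 | 1.6743 | 1.7199 | 0.08839 | 0.05162 |
| (C) | 4 | 1.6494 | 1.75 | 0.04925 | 0.04925 |
| (D) | 4 | 1.7124 | 1.7747 | 0.06477 | 0.06477 |

∎

## Section 4. The Main Theorem

**Theorem 4.1** (Hales). *In every scoring system of 3.1:*

*(a) a small quasi-regular tetrahedron scores at most $1\,pt$;*

*(b) every other standard cluster scores at most $0$.*

**Proof.** A score is a sum of terms of four types:

1. the compression of a small simplex;
2. the Voronoi score of a small simplex that is not quasi-regular;
3. the Voronoi score of a quasi-regular tetrahedron;
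4. the total contribution, under Rule 3, of the simplices that are not small.

We show that each term is at most $0$, except that a small quasi-regular tetrahedron may contribute up to $1\,pt$.

Let $c$ be the circumradius of the simplex $S$ under consideration. If $S$ is small and $c\ge\sqrt2$, then Lemmas 2.2 and 3.2 give $\operatorname{vor}(S)\le0$ at each of its vertices. The average of these four scores is the right side of (2.5), so $\Gamma(S)\le0$ as well. Thus for small simplices we may assume $c<\sqrt2$.

In that case $\tau>0$ and $\tau/2\le\lambda_j\le1/2$. Taking equal weights in Lemma 2.1(a) gives $\sum x_i\le16c^2<32$. We also need
$$\operatorname{vol}(S)\le\operatorname{vol}(S_0)\Big(\sum x_i/24\Big)^{3/2},\tag{4.1}$$
where $S_0$ is the regular simplex of edge $2$. To see this, write $S=LS_0$ with $L$ linear. Then $\sum x_i=8\operatorname{tr}(L^TL)$, and (4.1) is the arithmetic-geometric mean inequality for the eigenvalues of $L^TL$.

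**Type 1: Compression.** If $\sum x_i\ge26.3001$, then $x\in\Pi$, and $\Gamma(S)\le0$ by (2.5) and Lemma 2.3. This covers every $S$ that has an edge longer than $2.51$.

Otherwise $\sum x_i=24+2.3001s$ with $0\le s<1$. Then $x=(1-s)x^0+sx^1$, where $x^0=(4,\dots,4)$ and $x^1\in\Pi$. By convexity, $D(x)-\delta\le(1-s)(D(x^0)-\delta)$. With (4.1), this gives
$$\Gamma(S)\le(1-s)(1+0.1s)^{3/2}\,pt\le1\,pt.$$

**Type 2: Voronoi scores of small simplices.** We must show that $F\le0$. Some edge exceeds $2.51$. Give its two endpoints weight $0.35$ and the other two vertices weight $0.15$. Then $c^2\ge Q>1.7$, so $\tau<0.3$.

Suppose first that a long edge meets the origin, say $y_1>2.51$. Lemma 3.3(a) applies to $T_1$, and Lemma 3.4 applies to $T_2$ and $T_3$. Hence
$$F\le\tfrac12(0.0368\,\tau)-2\cdot\tfrac\tau2\,(0.0185)<0 .$$

We may now assume $y_1,y_2,y_3\le2.51<y_4$, with one of (A)–(D) in force. In the last three cases, $Q(t)\le c^2$ gives a better bound on $\tau$:

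| case | $(t_0,t_1,t_2,t_3)$ | $\tau\le$ |
|---|---|---|
| (B) | (0.17, 0.14, 0.35, 0.34) | 0.2801 |
| (C) | (0.12, 0.20, 0.33, 0.35) | 0.25 |
| (D) | (0.11, 0.16, 0.36, 0.37) | 0.2253 |

In each of the four cases, Lemma 3.5 gives $E_1\le-n$.

*Case (A).* Lemma 3.3(d) applies to $T_2$ and $T_3$. Also $\lambda_1\ge\tau/2$ and $\lambda_2+\lambda_3\le1-\tau$. If $0.033\tau\le0.0065$, then $F<0$ at once. Otherwise
$$F\le-0.0091\,\tau+(1-\tau)(0.033\,\tau-0.0065).$$
The right side is increasing on $[0,0.3]$ and equals $-0.00035$ at $\tau=0.3$.

*Case (B).* Put $\Delta=0.2801-\tau\ge0$. By (2.2),
$$\lambda_0\ge\tau/2+0.0816\,\lambda_2,\qquad\lambda_1\ge\tau/2,\qquad\lambda_3\ge\tau/2+0.575\,\lambda_2 .$$
Adding these, we find $\lambda_2\le(1-1.5\tau)/1.6566\le0.3501+0.91\Delta$. Apply Lemma 3.3(a) to $T_2$ and Lemma 3.3(e) to $T_3$, and use $\lambda_3\le1/2$. The result is
$$\begin{aligned}
F&\le-0.0134\,\tau+0.0368\,\tau\lambda_2+0.00045\,\tau-0.03\,\Delta\,(\tau/2+0.575\,\lambda_2)\\
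&=-0.01295\,\tau-0.015\,\tau\Delta+\lambda_2\,(0.0368\,\tau-0.01725\,\Delta).
\end{aligned}$$
If the coefficient of $\lambda_2$ is nonpositive, we are done. If it is positive, the upper bound on $\lambda_2$ gives
$$F\le-0.00006\,\tau+\Delta\,(0.0185\,\tau-0.006)<0 .$$

*Cases (C) and (D).* Set $(e,\kappa)=(0.21,\,0.0005)$ in case (C), and $(e,\kappa)=(0.1236,\,0.0135)$ in case (D). Then $x_5/4-1\ge e$. Lemma 3.3 gives $E_2\le\kappa\tau$ and $E_3\le0.0368\tau$. By (2.2), $\lambda_1\ge\tau/2+e\lambda_3$, and therefore $\lambda_2\le1-\tau-(1+e)\lambda_3$. It follows that
$$F/\tau\le-n/2+\kappa(1-\tau)+\lambda_3\big(0.0368-(1+e)\kappa-en/\tau\big).$$
The right side is linear in $\lambda_3\in[0,1/2]$. At $\lambda_3=0$ it is negative, since $\kappa<n/2$. At $\lambda_3=1/2$ it is increasing in $\tau$, since $en/(2\tau^2)>0.03>\kappa$. At the largest permitted $\tau$, its value is less than $-0.0002$ in case (C) and less than $-0.00017$ in case (D).

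**Type 3: Voronoi scores of quasi-regular tetrahedra.** Here $c>1.41$.

If $c<\sqrt2$, then $S$ is small and $\tau<0.012$. By (4.1), $\operatorname{vol}(S)<1.5$. Lemma 3.3(a) gives
$$\operatorname{vor}(S)\le6\,(0.0368)(0.012)<1\,pt .$$

If $c\ge\sqrt2$ and $\lambda_1,\lambda_2,\lambda_3\ge0$, then $F\le0$ by (2.8).

In the remaining case we may assume $\lambda_3<0$, so that Lemma 2.2 applies. The edges of $T_3$ exceed $2.3$. In particular $y_1,y_2>2.3$, and Lemma 3.4 gives $E_1,E_2\le-0.0185$. By Lemma 2.1(a),
$$x_1\lambda_1+x_2\lambda_2=2c^2-x_3\lambda_3>4,$$
so $\lambda_1+\lambda_2>0.634$. For $a\le b\le c$ we have $\varepsilon(a,b,c)\ge c^{-3}-\delta$, and hence $-E_3\le(\delta-2.11^{-3/2})/2<0.198$. Therefore
$$F\le-(0.634)(0.0185)+(0.053)(0.198)<0 .$$

**Type 4: The rest of a cluster.** Let $R$ be a cluster other than a quasi-regular tetrahedron. Let $Z$ be the union of the cones over its simplices that are not small. The definitions give two properties of $Z$.

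(i) The boundary of $Z$ is contained in the union of the walls.

(ii) The interior of $Z$ misses the cone over every quasi-regular tetrahedron at $0$ and over every small Delaunay simplex at $0$.

Since $V\cap Z\subset V_R$, replacing $V_R$ by $V$ can only increase the score. We may therefore work with one face $P$ of $V$ at a time. Let $P$ lie in the bisecting plane of $0$ and a vertex $v$, and put $h=|v|/2$. By (2.3), it is enough to prove that
$$\int_{P\cap Z}\big(|p|^{-3}-\delta\big)\,dp\le0.\tag{4.2}$$
The integrand is negative when $|p|\ge1.12$, so we may assume $h<1.12$. The point $m=v/2$ is then interior to $P$, because every other vertex $w$ satisfies $|w-m|^2\ge4-h^2>h^2$. Put $K=\{p\in P:|p|<\sqrt2\}$.

A wall whose triangle has $v$ as a vertex meets $P$ in a segment that runs from $m$ to the boundary of $P$. These segments divide $P$ into open sectors about $m$. By Lemma 2.4, the other walls meet $K$ only where $|p|^2>1.89$. So, by (i), the part of a sector with $|p|^2\le1.89$ is either interior to $Z$ or disjoint from $Z$. Call the sector *inner* in the first case.

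A ray from $m$ in an inner sector meets no wall in $K$. Indeed, if it met a wall at $p$, then by Lemma 2.4 the segment from $m$ to $p$ would lie in a quasi-regular tetrahedron, contrary to (ii). So the part of $K$ in the inner sectors is interior to $Z$. On the rest of $P\cap Z$, apart from a null set, $|p|^2>1.89$ and the integrand is negative. It remains to integrate over the part of $K$ in the inner sectors, which we do in polar coordinates about $m$.

A ray that reaches $|p|=\sqrt2$ contributes
$$\int_0^{\sqrt{2-h^2}}\big((h^2+r^2)^{-3/2}-\delta\big)\,r\,dr=\frac{2-h^2}2\Big(\frac{\sqrt2}{h(h+\sqrt2)}-\delta\Big).$$
This is negative, because $h\ge1$ and $2-\sqrt2<\delta$.

Any other ray in an inner sector ends at a point $p$ on an edge of $P$, with $|p|<\sqrt2$. The point $p$ is equidistant from $0$, $v$ and a third vertex $w$. The triangle $T=(0,v,w)$ has circumradius $b<\sqrt2$. Its circumcenter $o'$ lies in $V$, by Lemma 2.1(c). Since $C(T)$ is a wall, $p\ne o'$. Let $q$ be the point with $|q|=\sqrt2$ on the ray from $o'$ through $p$. Let $I$ be the part of the open segment $(o',q)$ that lies in $V$. We claim that $I$ lies in the sector of $p$, and that $I$ is the whole segment.

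For the first claim, suppose that $I$ meets the wall over a triangle $(0,v,w')$. Then $w'\ne w$, since $I$ is perpendicular to $T$ at $o'$. Apply Lemma 2.4 to this wall and the vertex $w$. It gives $|v|>2.3$, contrary to $h<1.12$.

For the second claim, suppose that $I$ ends at a point $o$ with $|o|<\sqrt2$. Then $o$ is the circumcenter of a simplex $S$ with face $T$, and $S$ has circumradius less than $\sqrt2$. By Lemma 2.2, $o\in S$. By Lemma 2.1(c), all other vertices lie strictly outside the circumsphere of $S$. So $S$ is a small Delaunay simplex. It contains $o'$ and $o$, and hence $p$. This contradicts (ii).

Thus the rays that stop short of $|p|=\sqrt2$ fill out nonoverlapping triangles of the form $(m,o',q)$. Each such triangle is the face opposite the origin of a Rogers simplex with parameters $(h,b,\sqrt2)$. By (2.3) and (2.8), the integral over each of them is at most $0$. This proves (4.2) and completes the proof of Theorem 4.1. ∎

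## Appendix

We record the evaluations used in Lemma 2.3. For $0\le z\le1$, the partial sums of
$$A(z)=1-z/3+z^2/5-z^3/7+z^4/9-\cdots$$
are alternately upper and lower bounds.

Suppose one edge has length $y$ and the others have length $2$. Then $36\operatorname{vol}(S)^2=y^2(12-y^2)$. We have $N=6y+2y^2$ at the two ends of that edge, and $N=24-y^2$ at the other two vertices. For $y=2.51$, these numbers are $35.90994\ldots$, $27.6602$ and $17.6999$. Five terms of the series give
$$D<2\,(0.142412+0.217906)<0.72064 .$$

Suppose two adjacent edges have length $\sqrt8$ and the others have length $2$. The four values of $N$ are $28+16\sqrt2$, $12$, and $12+12\sqrt2$ twice. Hence $D\le\sum4/N<0.69$.

Suppose two opposite edges have length $\sqrt8$ and the others have length $2$. The simplex degenerates to a square, and $N=16+8\sqrt2$ at each vertex. By continuity, $D=2-\sqrt2<0.59$.

The table in Lemma 3.3 follows from (2.7) and $A(z)\le1-z/3+z^2/5$, with $z<0.008$ in every entry. The tables in Lemmas 3.4 and 3.5 need only $A\le1$.
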